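\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{EQ}{Embedding Question}
\newtheorem*{WET}{W{\l}odarczyk's Embedding Theorem}

\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbf{Z}}
\def\cO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\rr{\mathfrak{r}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Finite covers, affine neighborhoods, and toric embeddings]{Finite covers, affine neighborhoods, and embeddings in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every quasicompact separated scheme has, for each $n$, a finite cover on which any $n$ points have a common affine neighborhood. In the limit, every finite subset of the absolute integral closure of an integral separated scheme lies in an affine open set. It follows that every algebraic variety has a finite cover that embeds in a toric variety and, in characteristic zero, that every normal variety embeds in a symmetric power of a toric variety. The affine neighborhoods are built from ratios of roots of explicit polynomials with four terms.
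\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A scheme has property $A_n$ if every set of at most $n$ points is contained in an affine open subset. It has the Chevalley--Kleiman property, also called the AF property, if it has property $A_n$ for all $n$. For normal varieties, these conditions govern embeddings. The Chevalley--Kleiman property is equivalent to quasiprojectivity, by work of Kleiman, W{\l}odarczyk, and Benoist \cite{Kleiman, Wlodarczyk99, Benoist}, and property $A_2$ is equivalent to the existence of a closed embedding in a toric variety \cite{Wlodarczyk93}. Both can fail for smooth complete threefolds, as Hironaka's example shows \cite[Appendix~B]{Hartshorne}.

Chow's lemma repairs these failures by a blowup. It is natural to ask how much can be repaired by a finite cover, by which we mean a finite surjective morphism. Quasiprojectivity is out of reach, because the Chevalley--Kleiman property descends along finite covers \cite[Corollary~48]{Kollar}. That leaves the following question.

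\begin{EQ}
Does every algebraic variety have a finite cover that embeds in a toric variety? More generally, does it have a finite cover with property $A_n$, for each fixed $n$?
\end{EQ}

We have not seen the question in print in this form, but it arises from two lines of earlier work. The first is the search for ambient spaces that contain all varieties. W{\l}odarczyk showed that every normal variety embeds in a toric prevariety \cite{Wlodarczyk93}. These ambient spaces are not separated, and Hausen and Schr\"oer found complete normal surfaces for which they cannot even be chosen with affine diagonal \cite{HausenSchroer}.

The second, which is closest to this paper, is the study of integral normal schemes with separably closed function field. These are limits of towers of finite covers. Schr\"oer proved that, on a separated scheme of this kind, the intersection $\Spec \cO_x \cap \Spec \cO_y$ is local for any two points $x$ and $y$ \cite{Schroer17}, \cite[Theorem~2.1]{SchroerTSC}. When the points have a common affine neighborhood this goes back to Artin \cite{Artin}. Schr\"oer's arguments use auxiliary modifications and contractions to do without such a neighborhood, and they leave undecided whether one exists. We show that it always does, for any finite number of points.

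\begin{thm} \label{limit}
An integral normal separated scheme with separably closed function field has the Chevalley--Kleiman property.
\end{thm}

\noindent A compactness argument brings this down to a finite level.

\begin{thm} \label{covers}
Let $X$ be a quasicompact separated scheme or algebraic space, and let $n$ be a positive integer. Then there is a finite cover $Y \rightarrow X$, of finite presentation, such that $Y$ is a scheme with property $A_n$. If $X$ is integral, normal, and noetherian, then $Y$ may be taken to be the normalization of $X$ in a finite Galois extension of its function field.
\end{thm}

\noindent The separatedness hypothesis is necessary as soon as $n \geq 2$; see Section~\ref{limits}.

In the next statement, varieties are integral and separated, over an algebraically closed field $k$. The symmetric power $\Sym^d Z = Z^d/S_d$ is taken in the category of algebraic spaces.

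\begin{thm} \label{embedding}
\begin{enumerate}
\item Every variety has a finite cover that is a closed subvariety of a toric variety.
\item Suppose $k$ has characteristic zero. Then every normal variety, and more generally every integral normal separated algebraic space of finite type over $k$, has a closed embedding in $\Sym^d Z$ for some toric variety $Z$ and some $d$.
\end{enumerate}
\end{thm}

\noindent So both parts of the Embedding Question have affirmative answers. Furthermore, in characteristic zero, the symmetric powers of toric varieties form a countable collection of separated spaces with rational singularities that contains every normal variety. We do not prove part (2) for nonnormal varieties or in positive characteristic.

\vspace{5 pt}

The difficulty in Theorem~\ref{limit} is to find functions that are regular at several prescribed points, when the variety we start from may have only constants. Our approach has two steps.
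\begin{enumerate}
\item Start with functions $u$ and $w$ vanishing at $x$ and $y$, respectively, such that a power of each cancels the poles of the other near its own point. From the roots of
\[
u + t + t^c + wt^{c+1},
\]
produce one algebraic function that is regular at both points, with controlled zeros.
\item Show that these functions define a map to an affine scheme that is quasifinite at the given points, and apply Zariski's Main Theorem.
\end{enumerate}
For two points, the second step is carried out on an auxiliary scheme built from a relation $\sum a_i b_i = 1$, which separatedness provides. For three or more points it is an induction. The following threefold is a typical auxiliary scheme.

\begin{example}[Two points with only constants in common] \label{threefold}
Let
\[
C = k[a_1,a_2,b_1,b_2]/(a_1b_1 + a_2b_2 - 1),
\]
and consider the subalgebras $A = k[a_i, \, a_i^2b_j]$ and $B = k[b_j, \, a_ib_j^2]$, where $i$ and $j$ range over $\{1,2\}$. Then $\Spec C$ is open in both $\Spec A$ and $\Spec B$, and gluing along it gives a separated threefold $X$. Grade $C$ by giving $a_i$ degree $1$ and $b_j$ degree $-1$. The generators of $A$ have degree $1$ and vanish at a single point $x$. Those of $B$ have degree $-1$ and vanish at a single point $y$.

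Every rational function $f$ that is regular at both $x$ and $y$ is constant. Indeed, $C$ is the coordinate ring of $SL_2$, so it is factorial and its units are constants. Write $f = g/g'$ in lowest terms. Regularity at $x$ means that $fP \in A$ for some $P \in A$ with constant term $1$. Then $g'$ divides $P$, so the lowest degree part of $g'$ is a nonzero constant. By regularity at $y$, so is its highest degree part. Hence $f \in C$. Now the lowest degree part of $f$ is that of $fP$, so it lies in $A$, and similarly the highest degree part lies in $B$. This forces $f \in k$.

The situation changes when we adjoin the roots of the four cubics
\[
a_i + t + t^2 + b_j t^3.
\]
Under the substitution $t = a_i/s$, such a cubic becomes $s^3 + s^2 + a_i s + a_i^2 b_j$, which reduces to $s^2(s+1)$ at $x$. So at any point over $x$, one root $t$ is ``smallest,'' in the sense that its ratio to each of the other roots is regular and vanishes. Symmetrically, at any point over $y$, one root is ``largest.'' When these two roots differ, the smallest divided by the largest is a function $h_{ij}$ that vanishes at both points; when they coincide, a slightly different formula works. Near the point over $x$, the function $h_{ij}$ can vanish only where $a_i^2 b_j$ does. Since
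\[
a_i^2 = a_1 \cdot a_i^2 b_1 + a_2 \cdot a_i^2 b_2,
\]
the four functions $h_{ij}$ have an isolated common zero there, and the same is true over $y$. Thus we obtain a map to affine space that is quasifinite at both points.
\end{example}

\section{Functions regular at a finite set of points} \label{functions}

This section contains the two tools for the proof of Theorem~\ref{limit}. Section~\ref{criterion section} puts a standard consequence of Zariski's Main Theorem in the form that we need. Section~\ref{roots section}, which is pure commutative algebra, constructs the functions to which it will be applied.

\subsection{Absolute integral closures} \label{criterion section}

Let $X$ be an integral scheme. Its absolute integral closure $X^+$, as in \cite{Artin}, is the normalization of $X$ in an algebraic closure of its function field. This is the inverse limit of the normalizations $X_L$ of $X$ in the finite subextensions $L$. If $X$ is of finite type over $\Z$, then each $X_L$ is finite over $X$.

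For $s \in X^+$, we write $(\cO_s, \m_s)$ for the local ring, viewed as a subring of the function field, and $s_L$ for the image of $s$ in $X_L$. The ring $\cO_s$ is the directed union of the local rings $\cO_{s_L}$, and the inclusions are local homomorphisms.

\begin{remk} \label{lifting}
Let $X$ be integral and normal, with algebraically closed function field $K$, and let $X \rightarrow X_0$ be a dominant affine morphism to an integral scheme. Form $X_0^+$ using the algebraic closure of the function field of $X_0$ inside $K$. Then the morphism factors through an affine morphism $X \rightarrow X_0^+$. This is because, for each affine open $\Spec A \subset X_0$, the coordinate ring of the preimage is integrally closed in $K$, and so contains the integral closure of $A$.
\end{remk}

\begin{lem} \label{criterion}
Let $X$ be an integral separated scheme of finite type over $\Z$, let $S \subset X^+$ be a nonempty finite set, and let
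\[
R = \bigcap_{s \in S} \cO_s.
\]
For $s \in S$, let $\rr_s$ be the radical of the ideal of $\cO_s$ generated by $R \cap \m_s$. Suppose that the image in $X$ of each $s \in S$ has an affine neighborhood $\Spec A$ such that the ring $A$ is generated by finitely many elements, each congruent modulo $\rr_s$ to a fraction $g/g'$ with $g \in R$ and $g' \in R \smallsetminus \m_s$. Then $S$ is contained in an affine open subset of $X^+$.
\end{lem}

\begin{proof}
Each of the finitely many congruences is expressed by an equation
\begin{equation} \label{congruence}
(f - g/g')^N = \sum e_i h_i,
\end{equation}
where $f$ is a generator of $A$, $h_i \in R \cap \m_s$, and $e_i \in \cO_s$. Let $B \subset R$ be the subring generated by all of the elements $g$, $g'$, and $h_i$ that occur, for all $s \in S$. Choose $L$ so large that, for each $s$, the ring $\cO_{s_L}$ contains $B$ and the elements $e_i$ attached to $s$. Then there is an open set $W \subset X_L$ containing every $s_L$ on which the elements of $B$ are regular. This gives a separated morphism of finite type
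\[
\varphi: W \rightarrow \Spec B.
\]

Fix $s$, let $\p = B \cap \m_s = \varphi(s_L)$, and let
\[
D = \cO_{s_L} \big/ \sqrt{\p \cO_{s_L}}
\]
be the reduced local ring of the fiber at $s_L$. This is an algebra over the residue field $\kappa(\p)$, and (\ref{congruence}) shows that the image of $A$ in $D$ lies in $\kappa(\p)$. Since $\cO_{s_L}$ is a localization of a finite $A$-algebra, $D$ is a localization of a finite $\kappa(\p)$-algebra, and so is finite over $\kappa(\p)$. Therefore $\varphi$ is quasifinite at $s_L$.

The locus where $\varphi$ is quasifinite is open \cite[IV, 13.1.4]{EGA}, and it is quasiaffine by Zariski's Main Theorem \cite[IV, 18.12.12]{EGA}. Any finite subset of a quasiaffine scheme has an affine neighborhood \cite[II, 4.5.4]{EGA}. So the points $s_L$ lie in an affine open subset of $X_L$, whose preimage in $X^+$ is affine and contains $S$.
\end{proof}

\subsection{Ratios of roots} \label{roots section}

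\begin{lem} \label{roots}
Let $K$ be an algebraically closed field, and let $A$, $B$, and $C_1, \ldots, C_m$ be integrally closed local domains with fraction field $K$, where $m \geq 0$. Let $u \in \m_A$ and $w \in \m_B$ be nonzero elements that are units in every $C_i$. Suppose that, for some integer $c \geq 2$,
\[
p = u^c w \in \m_A \mbox{ \ \ and \ \ } q = u w^c \in \m_B.
\]
Then there is an element $h \in \m_A \cap \m_B$ such that
\begin{enumerate}
\item in $A$, we have $p \in \sqrt{(h)}$ and $h \in \sqrt{(u,p)}$,
\item in $B$, we have $q \in \sqrt{(h)}$ and $h \in \sqrt{(w,q)}$,
\item $h$ is a unit in every $C_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_0, \ldots, t_c \in K$ be the roots, listed with multiplicity, of
\[
F(t) = u + t + t^c + w t^{c+1}.
\]
They are nonzero, and the elements $s_j = u/t_j$ satisfy
\[
\prod_{j=0}^c (s - s_j) \ = \ \frac{s^{c+1}}{u} F(u/s) \ = \ s^{c+1} + s^c + u^{c-1} s + p.
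\]
This polynomial is monic with coefficients in $A$, so each $s_j$ lies in $A$ and divides $p$. Modulo any prime $\p$ containing $u$ and $p$, it becomes $s^c(s+1)$, so there is exactly one index $j$ with $s_j \notin \p$. Taking $\p = \m_A$, we find an index $\alpha$ such that $s_\alpha$ is a unit. All of the other $s_j$ then lie in every such $\p$. Since $t_\alpha/t_j = s_j/s_\alpha$, we conclude that
\begin{equation} \label{at A}
\mbox{for $j \neq \alpha$, the ratio $t_\alpha / t_j$ lies in $\sqrt{(u,p)A}$ and divides $p$ in $A$.}
\end{equation}
The reversed polynomial $t^{c+1}F(1/t)$ is obtained from $F$ by interchanging $u$ and $w$, and its roots are the $1/t_j$. The same argument therefore gives an index $\beta$ such that
\begin{equation} \label{at B}
\mbox{for $j \neq \beta$, the ratio $t_j / t_\beta$ lies in $\sqrt{(w,q)B}$ and divides $q$ in $B$.}
\end{equation}
Finally, $F/w$ is a monic polynomial over $C_i$ whose constant term is a unit, so every $t_j$ is a unit in $C_i$.

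\emph{Case 1.} If $\alpha \neq \beta$, then $h = t_\alpha/t_\beta$ has the required properties, by (\ref{at A}) and (\ref{at B}).

\emph{Case 2.} If $\alpha = \beta$, choose $j \neq \alpha$ and set $r = t_\alpha/t_j$. Then (\ref{at A}) applies to $r$ and (\ref{at B}) applies to $r^{-1}$. For an odd prime $\ell$, let
\[
\Phi_\ell(t) = 1 + t + \cdots + t^{\ell-1}.
\]
For distinct primes $\ell$ and $\ell'$, these polynomials have no common root in any field: such a root would equal $1$, and then both $\ell$ and $\ell'$ would vanish in the field. So we can choose $\ell$ such that $\Phi_\ell(r)$ is a unit in every $C_i$. Set
\[
h = \frac{r}{\Phi_\ell(r)} = \frac{(r^{-1})^{\ell-2}}{\Phi_\ell(r^{-1})}.
\]
Then $h$ is a unit times $r$ in $A$, a unit times a positive power of $r^{-1}$ in $B$, and a unit in every $C_i$.
\end{proof}

\section{From ratios of roots to affine neighborhoods}

Throughout this section we use the following facts about nonempty affine open subsets $U$ and $V$ of an integral separated scheme. The intersection $U \cap V$ is affine, and its coordinate ring is generated by $\cO(U)$ and $\cO(V)$. If a nonzero function $u \in \cO(U)$ vanishes on $U \smallsetminus V$, then its nonvanishing locus is contained in $U \cap V$, and so
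\begin{equation} \label{poles}
\cO(U \cap V) \subset \cO(U)[1/u].
\end{equation}

\subsection{Two points}

\begin{prop} \label{two points}
Let $X$ be an integral normal separated scheme with algebraically closed function field $K$. Then $X$ has property $A_2$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be points of $X$, with affine neighborhoods $U$ and $V$. We may assume that $X = U \cup V$, that $x \notin V$, and that $y \notin U$. Let $I \subset \cO(U)$ and $J \subset \cO(V)$ be the ideals of $U \smallsetminus V$ and $V \smallsetminus U$, respectively.

Each of $I$ and $J$ generates the unit ideal in $\cO(U \cap V)$, and hence so does their product. Since every element of $\cO(U \cap V)$ is a sum of products of elements of $\cO(U)$ and $\cO(V)$, there is a relation
\begin{equation} \label{partition}
a_1 b_1 + \cdots + a_r b_r = 1,
\end{equation}
with nonzero $a_i \in I$ and $b_i \in J$. By (\ref{poles}), we can choose $c \geq 2$ such that $a_i^{c-1} b_j \in \cO(U)$ and $a_i b_j^{c-1} \in \cO(V)$ for all $i$ and $j$. Then
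\[
p_{ij} = a_i^c b_j \in I \mbox{ \ \ and \ \ } q_{ij} = a_i b_j^c \in J.
\]

We now construct the auxiliary scheme. Consider the following finitely generated subrings of $K$, where $i$ and $j$ range over $\{1, \ldots, r\}$:
\[
A_0 = \Z[a_i, \, p_{ij}], \ \ \ \ B_0 = \Z[b_j, \, q_{ij}], \ \ \ \ C_0 = \Z[a_i, \, b_j].
\]
We have $A_0[1/a_i] = C_0[1/a_i]$ for each $i$, and the $a_i$ generate the unit ideal in $C_0$, by (\ref{partition}). So $\Spec C_0$ is identified with the open subset of $\Spec A_0$ where some $a_i$ is nonzero. Similarly, it is the open subset of $\Spec B_0$ where some $b_j$ is nonzero. Let $X_0$ be the scheme obtained by gluing $\Spec A_0$ and $\Spec B_0$ along $\Spec C_0$. It is integral and of finite type over $\Z$, and it is separated because $A_0$ and $B_0$ generate $C_0$.

The inclusions $A_0 \subset \cO(U)$ and $B_0 \subset \cO(V)$ define a dominant morphism $X \rightarrow X_0$. A point of $V$ maps into $\Spec A_0$ only if some $b_j$ is nonzero there, in which case the point lies in $U$. So the preimage of $\Spec A_0$ is $U$, and likewise the preimage of $\Spec B_0$ is $V$. The morphism is therefore affine, and by Remark~\ref{lifting} it factors through an affine morphism $X \rightarrow X_0^+$. It will suffice to find an affine neighborhood of $S = \{x_0, y_0\}$, where $x_0$ and $y_0$ are the images of $x$ and $y$ in $X_0^+$.

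The functions $a_i$ and $p_{ij}$ lie in $I$, so they vanish at $x$ and hence at $x_0$. Similarly, $b_j$ and $q_{ij}$ vanish at $y_0$. Apply Lemma~\ref{roots} to the local rings of $X_0^+$ at $x_0$ and $y_0$, with $u = a_i$, $w = b_j$, and $m = 0$. We obtain elements
\[
h_{ij} \in \m_{x_0} \cap \m_{y_0}
\]
such that $h_{ij}$ divides a power of $p_{ij}$ in $\cO_{x_0}$, and a power of $q_{ij}$ in $\cO_{y_0}$. In the notation of Lemma~\ref{criterion}, it follows that $p_{ij} \in \rr_{x_0}$ and $q_{ij} \in \rr_{y_0}$. Multiplying (\ref{partition}) by $a_i^c$ and by $b_j^c$ gives
\[
a_i^c = \sum_j a_j \, p_{ij} \mbox{ \ \ and \ \ } b_j^c = \sum_i b_i \, q_{ij},
\]
so we also have $a_i \in \rr_{x_0}$ and $b_j \in \rr_{y_0}$. Thus the chosen generators of $A_0$ are congruent to zero modulo $\rr_{x_0}$, and those of $B_0$ are congruent to zero modulo $\rr_{y_0}$. By Lemma~\ref{criterion}, $S$ has an affine neighborhood.
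\end{proof}

\subsection{Three or more points}

\begin{prop} \label{many points}
Let $X$ be an integral separated scheme of finite type over $\Z$. Then $X^+$ has the Chevalley--Kleiman property.
\end{prop}

\begin{proof}
Suppose not, and let $S \subset X^+$ be a finite set of minimal size with no affine neighborhood. By Proposition~\ref{two points}, $S$ has at least three points. Let $R = \bigcap_{s \in S} \cO_s$. We will show that, for each $s \in S$, every element of $\cO_s$ is a fraction $g/g'$ with $g \in R$ and $g' \in R \smallsetminus \m_s$. This contradicts Lemma~\ref{criterion}.

Fix $s$, choose distinct points $x$ and $y$ in $S \smallsetminus \{s\}$, and let $T = S \smallsetminus \{x,y\}$. By minimality, there are affine open sets
\[
U \supset T \cup \{x\} \mbox{ \ \ and \ \ } V \supset T \cup \{y\},
\]
and necessarily $x \notin V$ and $y \notin U$. By prime avoidance, there is a function $u \in \cO(U)$ that vanishes on $U \smallsetminus V$ but at no point of $T$. Similarly, there is a function $w \in \cO(V)$ that vanishes on $V \smallsetminus U$ but at no point of $T$. Both are nonzero, since $s \in T$, and we have $u \in \m_x$ and $w \in \m_y$.

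Using (\ref{poles}), choose $c \geq 2$ such that $u^{c-1} w \in \cO(U)$ and $u w^{c-1} \in \cO(V)$. Then $u^c w \in u\cO_x$ and $u w^c \in w\cO_y$. Apply Lemma~\ref{roots} with $A = \cO_x$ and $B = \cO_y$, taking the $C_i$ to be the local rings at the points of $T$. We obtain $h \in R$ such that
\[
h \in \sqrt{u\cO_x}, \ \ \ \ h \in \sqrt{w\cO_y}, \ \ \mbox{ and } \ \ h \notin \m_s.
\]
If $f \in \cO(U \cap V)$, then (\ref{poles}) shows that $h^N f$ lies in both $\cO_x$ and $\cO_y$ for large $N$. It is also regular at the points of $T$. Hence
\[
\cO(U \cap V) \subset R[1/h].
\]
Since $\cO_s$ is a localization of $\cO(U \cap V)$ and $h$ is a unit at $s$, every element of $\cO_s$ has the required form.
\end{proof}

To pass to arbitrary schemes, we use noetherian approximation: every quasicompact separated scheme has an affine morphism to a separated scheme of finite type over $\Z$ \cite[C.7 and C.9]{TT}.

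\begin{proof}[Proof of Theorem~\ref{limit}]
Let $X$ be the given scheme. Any finite set lies in a quasicompact open subset, so we may assume that $X$ is quasicompact.

Suppose first that the function field is algebraically closed. Choose an affine morphism $X \rightarrow X_0$, with $X_0$ separated and of finite type over $\Z$. After replacing $X_0$ by the reduced closure of the image, we may assume that $X_0$ is integral and the morphism is dominant. Remark~\ref{lifting} gives an affine morphism $X \rightarrow X_0^+$. The target has the Chevalley--Kleiman property, by Proposition~\ref{many points}, and therefore so does $X$.

If the function field is only separably closed, then $X^+$ is the normalization of the normal scheme $X$ in a purely inseparable extension. So $X^+ \rightarrow X$ is an integral morphism and a homeomorphism. A scheme that receives an integral surjection from an affine scheme is affine \cite[Theorem~8.1]{RydhApprox}. Hence affine open subsets of $X^+$ map onto affine open subsets of $X$, and the theorem for $X$ follows from the theorem for $X^+$.
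\end{proof}

\subsection{Finite covers}

\begin{lem} \label{compactness}
Let $X_\infty$ be the limit of a directed inverse system of quasicompact separated schemes $X_\lambda$, with affine transition maps, such that each projection $X_\infty \rightarrow X_\lambda$ is surjective. If $X_\infty$ has property $A_n$, then so does some $X_\lambda$.
\end{lem}

\begin{proof}
The underlying space $|X_\infty|$ is quasicompact, and hence so is $|X_\infty|^n$, with the product topology. By hypothesis, this product is covered by the open sets $|W|^n$, for $W \subset X_\infty$ affine and open. So there are finitely many affine open sets $W_1, \ldots, W_m$ such that any $n$ points of $X_\infty$ lie in one of them. For $\lambda$ sufficiently large, each $W_i$ is the preimage of an affine open subset $W_{i,\lambda} \subset X_\lambda$ \cite[Appendix~C]{TT}. Any $n$ points of $X_\lambda$ lift to $X_\infty$, and therefore lie in one of the $W_{i,\lambda}$.
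\end{proof}

\begin{proof}[Proof of Theorem~\ref{covers}]
A quasicompact separated algebraic space has a finite cover of finite presentation by a scheme \cite[Theorem~B]{RydhApprox}, so for the first assertion we may assume that $X$ is a scheme. Choose an affine morphism $X \rightarrow X_0$, with $X_0$ separated and of finite type over $\Z$. If $Y_0 \rightarrow X_0$ is a finite cover with property $A_n$, then $X \times_{X_0} Y_0$ is a finite cover of $X$, of finite presentation, and it has property $A_n$ because it is affine over $Y_0$. So we may assume that $X$ is of finite type over $\Z$.

Property $A_n$ is preserved by finite disjoint unions. Treating the reduced irreducible components separately, we may therefore assume that $X$ is integral. The first assertion now follows from Proposition~\ref{many points} and Lemma~\ref{compactness}, applied to $X^+ = \varprojlim X_L$.

For the second assertion, let $L$ range over the finite Galois extensions of the function field inside a fixed separable closure. Each $X_L$ is finite over $X$, since $X$ is normal and noetherian. If $X$ is an algebraic space, then it is the quotient of a normal scheme by a finite group \cite[Corollaire~16.6.2]{LMB}, so $X_L$ is a scheme for all sufficiently large $L$. The limit of these schemes is integral, normal, and separated, with separably closed function field. The assertion follows from Theorem~\ref{limit} and Lemma~\ref{compactness}.
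\end{proof}

\section{Toric varieties and their symmetric powers as ambient spaces}

From now on, varieties are defined over an algebraically closed field $k$. The passage from affine neighborhoods to embeddings is provided by the main result of \cite{Wlodarczyk93}.

\begin{WET}
A normal variety has a closed embedding in a toric variety if and only if it has property $A_2$.
\end{WET}

\subsection{Construction of the embeddings}

Suppose a finite group $\Gamma$ acts on a separated algebraic space $W$ of finite type over $k$. Then the quotient $W/\Gamma$ exists as a separated algebraic space of finite type, and it is a categorical quotient. The projection $\pi: W \rightarrow W/\Gamma$ is finite, and $\cO_{W/\Gamma} = (\pi_* \cO_W)^\Gamma$. See \cite{RydhQuot}. In characteristic zero, taking invariants is exact, so an invariant closed subspace $W' \subset W$ gives a closed embedding
\begin{equation} \label{invariants}
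W'/\Gamma \hookrightarrow W/\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{embedding}]
For part (1), we may replace the given variety by its normalization. So, in both parts, let $X$ be integral, normal, separated, and of finite type over $k$. By Theorem~\ref{covers}, the normalization $Y$ of $X$ in some finite Galois extension is a variety with property $A_2$. By W{\l}odarczyk's Embedding Theorem, $Y$ is a closed subvariety of a toric variety $Z$. This proves (1).

Now suppose that $k$ has characteristic zero, and let $G = \{g_1, \ldots, g_d\}$ be the Galois group. Since $X$ is normal, $X = Y/G$. The morphism
\[
Y \rightarrow \Sym^d Y, \ \ \ \ y \mapsto [g_1 y, \ldots, g_d y]
\]
is $G$-invariant, so it descends to a morphism $\sigma : X \rightarrow \Sym^d Y$. The composition of $\sigma$ with $\Sym^d Y \rightarrow \Sym^d X$ is the map induced by the small diagonal $X \subset X^d$, which is a closed embedding by (\ref{invariants}). Since $\Sym^d Y \rightarrow \Sym^d X$ is separated, it follows that $\sigma$ is a closed embedding. Applying (\ref{invariants}) to $Y^d \subset Z^d$ shows that $\Sym^d Y \rightarrow \Sym^d Z$ is also a closed embedding, and (2) follows.
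\end{proof}

\begin{remk}
In characteristic zero, the toric variety $Z^d$ has rational singularities, and hence so does $\Sym^d Z$, by \cite{Boutot}. If $X$ is complete, then we may replace $Z$ by a toric completion \cite{Sumihiro}. In particular, every complete normal variety of characteristic zero is a closed subspace of a proper, normal, Cohen--Macaulay algebraic space.
\end{remk}

\subsection{Limits of the theorems} \label{limits}

We conclude by showing that separatedness cannot be dropped from Theorem~\ref{covers}, and that the covers must in general depend on $n$.

\begin{remk}
A scheme $Y$ with property $A_2$ is separated, because $Y \times Y$ is covered by the open sets $U \times U$ with $U$ affine, and the diagonal is closed in each of these. If $Y \rightarrow X$ is a finite cover of a scheme $X$, then the diagonal of $X$ is the image of the diagonal of $Y$ under the finite morphism $Y \times Y \rightarrow X \times X$, so it is closed as well. Thus a quasicompact scheme is separated if and only if it has a finite cover with property $A_2$.
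\end{remk}

\begin{example} \label{degrees}
Let $X$ be a normal variety that does not have property $A_m$. For Hironaka's threefold, we can take $m = 2$. Let $Y$ be the normalization of $X$ in a Galois extension with group $G$, and suppose that $Y$ has property $A_n$. We claim that
\[
|G| > n/m.
\]
Otherwise, the preimage of any $m$ points of $X$ would have at most $n$ points, and so would lie in an affine open set $W \subset Y$. The intersection of the $G$-translates of $W$ would be an invariant affine open set containing this preimage, and its quotient by $G$ would be an affine neighborhood of the $m$ points in $X$.

On the other hand, $X^+$ has the Chevalley--Kleiman property, by Theorem~\ref{limit}. So this property does not descend along integral surjections, although it descends along finite covers of varieties \cite{Kollar} and affineness descends along all integral surjections \cite{RydhApprox}.
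\end{example}

The compactness argument in Lemma~\ref{compactness} gives no upper bound to match the lower bound in Example~\ref{degrees}.

\begin{prob}
For a fixed normal variety that is not quasiprojective, how fast does the least degree of a finite cover with property $A_n$ grow with $n$?
\end{prob}

\begin{thebibliography}{LMB00}

\bibitem[Art71]{Artin} M.~Artin, \emph{On the joins of Hensel rings}, Adv. Math. \textbf{7} (1971), 282--296.

\bibitem[Ben13]{Benoist} O.~Benoist, \emph{Quasi-projectivity of normal varieties}, Int. Math. Res. Not. (2013), no.~17, 3878--3885.

\bibitem[Bou87]{Boutot} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II, IV}, Publ. Math. IH\'ES \textbf{8} (1961), \textbf{28} (1966), \textbf{32} (1967).

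\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[HS00]{HausenSchroer} J.~Hausen and S.~Schr\"oer, \emph{On embeddings into toric prevarieties}, arXiv:math/0002046.

\bibitem[Kle66]{Kleiman} S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem[Kol12]{Kollar} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, Current developments in algebraic geometry, MSRI Publ., vol.~59, Cambridge Univ. Press, 2012, pp.~227--256.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Ryd13]{RydhQuot} D.~Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic Geom. \textbf{22} (2013), 629--669.

\bibitem[Ryd15]{RydhApprox} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

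\bibitem[Sch17a]{Schroer17} S.~Schr\"oer, \emph{Geometry on totally separably closed schemes}, Algebra Number Theory \textbf{11} (2017), 537--582.

\bibitem[Sch17b]{SchroerTSC} S.~Schr\"oer, \emph{Total separable closure and contractions}, arXiv:1708.06593.

\bibitem[Sum74]{Sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[TT90]{TT} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, vol.~III, Birkh\"auser, 1990, pp.~247--435.

\bibitem[W{\l}o93]{Wlodarczyk93} J.~W{\l}odarczyk, \emph{Embeddings in toric varieties and prevarieties}, J. Algebraic Geom. \textbf{2} (1993), 705--726.

\bibitem[W{\l}o99]{Wlodarczyk99} J.~W{\l}odarczyk, \emph{Maximal quasiprojective subsets and the Kleiman--Chevalley quasiprojectivity criterion}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 41--47.

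\end{thebibliography}

\end{document}
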